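\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.15in,vmargin=0.95in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PB}{\mathcal{B}}
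\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\StInt}{\St^{\mathrm{Int}}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Integral apartments and the ideal class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\O$ be a ring of $S$-integers in a global field, with infinitely many units and arbitrary class group, and let $M$ be a projective $\O$-module of rank $n$. We determine the subgroup of the Steinberg module $\St(M)$ generated by integral apartment classes. It is spanned by the cycles whose chambers all have the same multiset of ideal classes as successive quotients. Such a cycle with $N$ chambers is a signed sum of at most $20^nN$ integral apartment classes, and a factor exponential in $n$ is unavoidable. We deduce that the complex of partial bases of $\O^n$ is Cohen--Macaulay for all of these rings, including the totally imaginary ones.
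\end{abstract}

\section{Introduction}

\subsection{The Steinberg module of a projective module}

Let $K$ be a global field, and let $S$ be a finite nonempty set of places containing the archimedean ones. Throughout, $\O$ is the ring of $S$-integers of $K$. These rings are the Dedekind domains of \emph{arithmetic type}, and $\O^\times$ is infinite exactly when $|S|>1$. We write the class group $\cl(\O)$ additively, and $[W]\in\cl(\O)$ is the Steinitz class of a finitely generated projective module $W$.

Fix a projective $\O$-module $M$ of rank $n$. Its direct summands correspond to the subspaces of $M\otimes K$, so a chamber of the Tits building of $M\otimes K$ is a flag of summands
\[\CC=(0=W_0\subset W_1\subset\cdots\subset W_n=M),\qquad \rk W_i=i.\]
Omitting one $W_i$ with $0<i<n$ gives a \emph{panel}.

\begin{definition}[\textbf{The Steinberg module}]
A finite sum $\xi=\sum\xi_\CC\,\CC$ with $\xi_\CC\in\Z$ is a \emph{cycle} if the coefficients of the chambers containing any given panel add up to zero. The cycles form the \emph{Steinberg module} $\St(M)$. We put $\|\xi\|=\sum|\xi_\CC|$.
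\end{definition}

By a \emph{line} we mean a rank one submodule, not necessarily a summand. Independent lines $I_1,\dots,I_n$ in $M$ determine an \emph{apartment class}
\[[I_1,\dots,I_n]=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\CC_\sigma\in\St(M),\]
where the $i$th member of $\CC_\sigma$ is the saturation of $I_{\sigma(1)}+\dots+I_{\sigma(i)}$. These classes generate $\St(M)$ by the Solomon--Tits theorem.

\begin{definition}[\textbf{Integral apartments and length}]
The apartment is \emph{integral} if $M=I_1\oplus\cdots\oplus I_n$. Let $\StInt(M)$ be the subgroup generated by the integral apartment classes. The \emph{length} $\len(\xi)$ is the least number of terms needed to write $\xi$ as a signed sum of them; it is $\infty$ if $\xi\notin\StInt(M)$.
\end{definition}

\subsection{Integrality for an arbitrary class group}

Ash--Rudolph \cite{AR} proved that $\StInt(M)=\St(M)$ over Euclidean domains; see \cite{Toth,Gentili} for other Chevalley groups. Church--Farb--Putman \cite[Theorem~A]{CFP} obtained the same conclusion when $\cl(\O)=0$, $|S|>1$, and some place in $S$ is not complex. They also showed that it fails for $M=\O^n$ whenever $n\ge2$ and $\cl(\O)\neq0$ \cite[Theorem~B]{CFP}. Their proof of this is a counting argument, which does not identify $\StInt(M)$. In the presence of a class group, Gunnells \cite{Gunnells} treated number rings by allowing apartments of bounded determinant. Scalamandre \cite{Scalamandre} studied the subcomplex of \emph{free} summands, and proved that its top homology is generated by the apartments of bases when, for instance, $K$ has a real place.

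Our main theorem identifies $\StInt(M)$ in terms of the following invariant.

\begin{definition}[\textbf{Type}]
The \emph{type} of a chamber is the multiset $\{[W_1/W_0],\dots,[W_n/W_{n-1}]\}$ of elements of $\cl(\O)$. For $\xi\in\St(M)$ and a multiset $\mm$, let $\xi_\mm$ be the part of $\xi$ supported on chambers of type $\mm$.
\end{definition}

In general $\xi_\mm$ is not a cycle. However, every chamber of an integral apartment $[I_1,\dots,I_n]$ has type $\{[I_1],\dots,[I_n]\}$, so each $\xi_\mm$ is a cycle if $\xi\in\StInt(M)$. We prove that there is no other obstruction.

\begin{maintheorem}[\textbf{Integrality Criterion}]\label{thm:A}
Assume that $|S|>1$, and let $M$ be a projective $\O$-module of rank $n$. An element $\xi\in\St(M)$ lies in $\StInt(M)$ if and only if $\xi_\mm$ is a cycle for every type $\mm$. In that case
\[\len(\xi)\le 20^n\,\|\xi\|.\]
\end{maintheorem}

There is no hypothesis on the class group or on which places lie in $S$, and the constant does not depend on $\O$. Here are three immediate consequences.
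\begin{itemize}[itemsep=2pt,topsep=3pt]
\item An apartment class lies in $\StInt(M)$ exactly when its $n!$ chambers all have the same type. Indeed, a cycle supported on a sphere is a multiple of the fundamental class.
\item The group $\St(M)/\StInt(M)$ is free abelian, since taking the boundaries of the $\xi_\mm$ embeds it in a sum of chain groups.
\item For $n\ge2$, we have $\StInt(M)=\St(M)$ if and only if either $\cl(\O)=0$, or $|\cl(\O)|=2$ and $M$ is non-free of rank $2$. In these two cases there is only one type, and all other cases are ruled out by \cite[Theorem~B$'$]{CFP}. The second case is the one left open at the end of \cite{CFP}.
\end{itemize}

\begin{remark}
The hypothesis $|S|>1$ cannot be dropped. Miller--Patzt--Wilson--Yasaki \cite{MPWY} showed that $\StInt(\O^n)\ne\St(\O^n)$ for $n\geq 2$ over the non-Euclidean imaginary quadratic PIDs. In rank $2$, Theorem~\ref{thm:A} is closely related to the theorem of Vaserstein \cite{Vaserstein} and Liehl \cite{Liehl} on elementary generation, and to the bounded generation of $\SL_2\O$ proved for number fields by Morgan--Rapinchuk--Sury \cite{MRS}.
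\end{remark}

The dependence on $n$ in Theorem~\ref{thm:A} is optimal up to the base of the exponential, for every ring to which the theorem applies.

\begin{maintheorem}[\textbf{Sharpness Theorem}]\label{thm:B}
For every $\O$ and every $n\ge2$ there is an apartment class $\xi\in\St(\O^n)$ whose chambers all have type $\{0,\dots,0\}$ and which satisfies
\[\len(\xi)\ge (3/2)^{\lfloor n/2\rfloor}\,n!=(3/2)^{\lfloor n/2\rfloor}\,\|\xi\|.\]
\end{maintheorem}

Thus for $|S|>1$ the largest finite length of an apartment class in $\St(\O^n)$ is $n!\,e^{\Theta(n)}$, with absolute implied constants. We do not determine the exact exponential rate.

\subsection{The complex of partial bases}

Let $\PB_n(\O)$ be the simplicial complex whose simplices are the subsets of bases of $\O^n$. A $d$-dimensional complex is \emph{Cohen--Macaulay} (CM) if it is $(d-1)$-connected and the link of each $k$-simplex is $(d-k-1)$-dimensional and $(d-k-2)$-connected. Church--Farb--Putman derive their integrality theorem from the fact that $\PB_n(\O)$ is CM when $|S|>1$ and $S$ contains a non-complex place \cite[Theorem~E]{CFP}. They need that place to make the groups $\mathrm{SK}_1(\O,I)$ of \cite{BMS} vanish. We argue in the opposite direction and remove the hypothesis.

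\begin{maintheorem}[\textbf{\boldmath$\PB_n(\O)$ is Cohen--Macaulay}]\label{thm:C}
If $|S|>1$, then $\PB_n(\O)$ is CM of dimension $n-1$ for all $n\ge1$.
\end{maintheorem}

\para{Outline of paper}
Theorem~\ref{thm:A} is proved in \S\ref{sec:A} and Theorem~\ref{thm:B} in \S\ref{sec:B}. In \S\ref{sec:C} we deduce Theorem~\ref{thm:C}.

\section{Cycles of a single type are integral}\label{sec:A}

In this section $|S|>1$.

\subsection{Overview of the proof}

Let $\xi$ be a cycle whose chambers all have the same type. In Step~1 we subdivide $\xi$ into apartments, called \emph{cells}, whose lines are still to be chosen. Barycentric subdivision would not do, for two reasons. The ideal classes of the lines of each cell have to match the type of $\xi$. Also, a vector space over a small residue field is covered by a few hyperplanes, so general position is not available at small primes. Cells indexed by coloured trees solve both problems.

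In Step~2 we choose the lines so that every cell is in a normal form. The cost of Steps~1 and~2 is a factor $4^n$. Step~3 is a statement about ray classes, and it is the only place where $|S|>1$ is used. In Step~4 we use it to reduce the normal form to lower rank in three moves, at a total cost of $5^{n-1}$.

\subsection{Conventions}

Let $\mu$ be the number of roots of unity in $K$. In a function field $\mu$ is a unit of $\O$, so the condition ``prime to $\mu$'' is vacuous there. Given a prime $\fp$ of $\O$, a bar denotes the image in $M/\fp M$. We say that $t$ lines are \emph{independent mod $\fp$} if their images span a space of dimension $t$.

We set $[I_1,\dots,I_n]=0$ if the lines are dependent, and a nonzero vector in a bracket stands for a line with the same $K$-span. The bracket is alternating, and \cite{AR}
\begin{equation}\label{eq:AR}
\sum_{i=0}^n(-1)^i[I_0,\dots,\widehat{I_i},\dots,I_n]=0\qquad\text{for all lines }I_0,\dots,I_n.
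\end{equation}

Let $U\subset W$ be summands, with $\St(0)=\Z$, and let $\omega$ be a tuple of $\rk W-\rk U$ lines in $W$. Appending $\omega$ to apartment classes defines a homomorphism $\St(U)\to\St(W)$, written $\eta\mapsto\eta*\omega$. It is well defined: if $\omega$ spans a complement to $U$ over $K$ it is induced by the signed shuffle map on chambers, and otherwise it is zero.

For $\eta\in\St(U)$ and a corank one summand $H\subset U$, let $\eta_H\in\St(H)$ be the part of $\eta$ whose chambers pass through $H$. Let $\partial$ be the alternating sum of the faces of a tuple. If $\omega$ consists of $\rk W-\rk U+1$ lines in $W$, then
\begin{equation}\label{eq:cone}
\eta*\partial\omega=\sum_H\eta_H*\omega .
\end{equation}
For an apartment class $\eta$ this is \eqref{eq:AR}, and the general case follows by linearity.

\subsection{Step 1: Subdividing along trees}\label{sec:step1}

Fix a finite set $\cC$ of chambers and a total order on the set $\cl(\O)$. To the $i$th member $W_i$ of a chamber attach the pair
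\[\big(W_i,\ \{[W_1/W_0],\dots,[W_i/W_{i-1}]\}\big),\]
whose second entry is a multiset. Let $\cP$ be the finite set of pairs $p=(W_p,\mm_p)$ obtained from $\cC$. Write $p>q$ if $W_p\supsetneq W_q$ and $\mm_p\supset\mm_q$. We call this an \emph{arrow}, and its \emph{colour} is the least element of the multiset $\mm_p-\mm_q$. If $p>r>q$, the colour of $p>q$ is the smaller of the colours of $p>r$ and $r>q$.

A \emph{path} of length $k$ is a chain $F=(p_0>\dots>p_k)$. It is \emph{full} if the rank drops by one at each step. In that case the colours of its arrows are the classes of the successive quotients.

Let $E$ be the exterior algebra over $\Z$ with one generator $x_{pq}$ for each arrow, and let $\partial$ be the odd derivation of $E$ with $\partial x_{pq}=1$. A monomial of $E$ \emph{fits} a path $F$ if the pairs $\{p,q\}$ indexing its factors form a spanning tree on the vertices of $F$, and have the same multiset of colours as the $k$ consecutive arrows of $F$. Let $C_k$ be the $k$th Catalan number. We use the standard facts
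\[\sum_{i+j=k}C_iC_j=C_{k+1},\qquad C_iC_j\le C_{i+j},\qquad \sum_{k\ge1}C_k4^{-k}=1.\]

\begin{lemma}\label{lem:trees}
There are elements $g_F\in E$, one for each path $F=(p_0>\dots>p_k)$, with the following properties.
\begin{enumerate}[label={\normalfont(\alph*)},nosep]
\item $g_F$ is a signed sum of at most $C_k$ monomials that fit $F$, and $g_F=1$ if $k=0$.
\item For $k\ge1$ we have $\partial g_F=g_{F\setminus p_k}+\sum_{0<j<k}\pm g_{F\setminus p_j}$, with signs depending only on $j$ and $k$.
\end{enumerate}
If only one colour occurs, then $g_F=x_{p_0p_k}\cdots x_{p_0p_1}$.
\end{lemma}

\begin{proof}
We use the standard formalism of twisting cochains. Let $A$ be the graded tensor product of $E$ with the path algebra that has an odd generator $t_{pq}$ for each arrow. Let $\delta$ be the odd derivation of $A$ that kills paths of length $0$ and satisfies
\[\delta x_{pq}=1,\qquad \delta t_{pq}=-\sum_{p>r>q}t_{pr}t_{rq}.\]
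For $g=\sum_F g_FF$, property (b) follows from the equation $\delta g=g\sum t_{pq}$. We solve this equation one colour at a time, starting with the largest.

Fix a colour $c$. Let $\sigma$ be the sum of the $t_{pq}$ of colour $c$, and $\tau$ the sum of those of larger colour. The rule for the colour of a composite gives $\delta\tau=-\tau^2$ and $\delta(\tau+\sigma)=-(\tau+\sigma)^2$. Assume that we have $h\in A$, involving only paths with all colours larger than $c$, such that $\delta h=h\tau$ and the coefficients of both $h$ and $h^{-1}$ satisfy (a). For the largest colour we take $h=1$. We construct the corresponding element $g$ for $\tau+\sigma$.

Put $\theta=h\sigma h^{-1}$. Since $\delta(h^{-1})=-\tau h^{-1}$, we have
\[\delta\theta=h(\tau\sigma+\delta\sigma+\sigma\tau)h^{-1}=-\theta^2.\]
Let $\lambda$ be the operator that multiplies terms on paths from $p$ to $q$ on the left by $x_{pq}$. On paths of positive length, $\delta\lambda+\lambda\delta=1$. Define an even element $u$, recursively in the length of paths, by $u=1+\lambda(u\theta)$. Then $\epsilon=\delta u-u\theta$ satisfies $\epsilon=-\lambda(\epsilon\theta)$, so $\epsilon=0$ by induction on length. Hence $g=uh$ satisfies $\delta g=g(\tau+\sigma)$. It is invertible since $g-1$ is nilpotent, and
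\begin{equation}\label{eq:grec}
g=h+\lambda(g\sigma h^{-1})\,h,\qquad g^{-1}=h^{-1}-g^{-1}\lambda(g\sigma h^{-1}).
\end{equation}

We check (a) for $g^{\pm1}$ from \eqref{eq:grec}, by induction on length. Fitting is preserved under concatenation of paths. In a term of $g\sigma h^{-1}$, the factors $x_{pq}$ form two trees, one on each side of an arrow of colour $c$. The operator $\lambda$ connects these by an edge between the two ends of the path, and this edge has colour $c$. So all monomials fit.

To count them, take a path of length $k$. If it has no arrow of colour $c$, its coefficient in $g^{\pm1}$ is its coefficient in $h^{\pm1}$. Otherwise the factor $\sigma$ in \eqref{eq:grec} must supply the last arrow of colour $c$, say the $s$th. The coefficients in $g$ and $g^{-1}$ then have at most
\[C_{s-1}\sum_{i+j=k-s}C_iC_j\le C_k\qquad\text{and}\qquad \Big(\sum_{i+j=s-1}C_iC_j\Big)C_{k-s}\le C_k\]
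terms respectively. The last assertion of the lemma is the case $h=1$ of \eqref{eq:grec}.
\end{proof}

For every $p\in\cP$ and every arrow $q>q'$ with $q\le p$, we will choose a line
\[I^p_{qq'}\subset W_p\quad\text{whose ideal class is the colour of }q>q'.\]
We call these lines \emph{labels}. If $F$ is a path starting at $p$, we read a monomial of $g_F$ as a tuple of lines by substituting $I^p_{qq'}$ for $x_{qq'}$.

\begin{definition}
A chamber $\CC\in\cC$ gives a full path of length $n$. Cut it into consecutive subpaths $F$ of positive length, and choose one monomial of $g_F$ for each. The resulting $n$ labels form a \emph{cell} of $\CC$.
\end{definition}

Which labels make up a cell does not depend on how the lines are chosen.

\begin{proposition}\label{prop:subdivide}
Let $\xi\in\St(M)$ be supported on chambers in $\cC$ of a single type. For any choice of labels, $\xi$ is a signed sum of at most $4^n\|\xi\|$ brackets of cells of chambers of $\xi$.
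\end{proposition}

\begin{proof}
We prove the statement for cycles of type $\mm_p$ in each $W_p$, by induction on $n=\rk W_p$. The case $n=0$ is trivial. For a full path $F=(p=p_0>\dots>p_k)$, let $\xi_F\in\St(W_{p_k})$ be the part of $\xi$ whose chambers begin, from the top, with $F$. It has type $\mm_{p_k}$. Choose any line $o\subset W_p$ and put
\[P_k=\sum_F\xi_F*g_F,\qquad R_k=\sum_F\sum_H(\xi_F)_H*(o,g_F),\]
where $F$ runs over the full paths of length $k$ from $p$. Then $R_n=0$, and $R_0=\xi$ by \eqref{eq:cone}.

Let $k\ge1$. Since $\partial(o,g_F)=g_F-(o,\partial g_F)$, equation \eqref{eq:cone} gives
\[R_k=P_k-\sum_F\xi_F*(o,\partial g_F).\]
Expand $\partial g_F$ by Lemma~\ref{lem:trees}(b). The terms $g_{F\setminus p_k}$ add up to $R_{k-1}$. The other terms cancel. Indeed, two chambers of the same type that share a panel give paths in $\cP$ that differ in at most one vertex. As $\xi$ is a cycle, the sum of $\xi_F$ over all $p_j$, with $F\setminus p_j$ fixed, is therefore zero for $0<j<k$.

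Thus $P_k=R_k+R_{k-1}$, and $\xi=\sum_{k=1}^n(-1)^{k-1}P_k$. For each $k$ we have $\sum_F\|\xi_F\|=\|\xi\|$. Applying the inductive hypothesis to the $\xi_F$ gives at most $\sum_{k}C_k4^{n-k}\|\xi\|\le4^n\|\xi\|$ terms.
\end{proof}

\subsection{Step 2: Choosing the labels}

Let $I_1,\dots,I_k$ be independent lines in $M$, and let $Y_t$ be the saturation of $I_1+\dots+I_t$. The image of $I_t$ in $Y_t/Y_{t-1}$ is $\fd_t\cdot(Y_t/Y_{t-1})$ for a nonzero ideal $\fd_t$. The first $t$ lines are independent mod $\fp$ exactly when $\fp\nmid\fd_1\cdots\fd_t$.

\begin{definition}
The sequence $I_1,\dots,I_k$ is \emph{nested} if
\begin{enumerate}[(i),nosep]
\item the ideals $\fd_t$ are principal, pairwise coprime and prime to $\mu$, and
\item whenever $\fp\mid\fd_t$, any $t-1$ of the lines $I_1,\dots,I_t$ are independent mod $\fp$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:labels}
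The labels can be chosen so that every cell, suitably ordered, is nested.
\end{proposition}

The proof uses a standard general position lemma. Recall that a vector space over a field with more than $R$ elements is not a union of $R$ proper subspaces.

\begin{lemma}\label{lem:avoid}
Let $\{N_j\}$ be a family of at most $R$ summands of corank at least $2$ in a nonzero projective module $W$. Let $P$ be a finite nonempty set of primes containing all those of norm at most $R$. Then there is a line $I\subset W$ with any prescribed ideal class, with any prescribed one-dimensional images $\bar I$ at the primes in $P$, and with $\bar I\not\subset\bar N_j$ for all $j$ at all other primes.
\end{lemma}

\begin{proof}
After twisting by an ideal, we may assume that the class is trivial and look for a generator of $I$. By the Chinese remainder theorem, choose $x\in W$ with the prescribed images at $P$ and lying in no $N_j$; the last condition can be imposed modulo one extra prime. Let $P_1$ be the finite set of primes outside $P$ at which $\bar x\in\bigcup\bar N_j$.

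In the same way choose $y\in W$ with $\bar x+\bar y\notin\bigcup\bar N_j$ at the primes in $P_1$, and with $x,y$ independent modulo each $N_j$. Let $P_2$ be the finite set of primes outside $P\cup P_1$ at which $\bar x,\bar y$ are dependent modulo some $\bar N_j$. Choose $a\in\O$ congruent to $1$ at $P_1$ and to $0$ at $P\cup P_2$. Then $x+ay$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
We first solve the problem modulo a single prime $\fp$, with no condition on its norm. For $p\in\cP$ choose a basis $e_1,e_2,\dots$ of $\bar W_p$. For $q\le p$ put
\[J(q)=\{i\mid e_i\notin\bar W_q+\langle e_1,\dots,e_{i-1}\rangle\},\qquad w_q=\sum_{i\in J(q)}e_i.\]
The $e_i$ with $i\in J(q)$ form a basis of $\bar W_p/\bar W_q$. Along a full path $p=p_0>\dots>p_k$, the set $J(p_j)$ starts empty and gains one element at each step. So $w_{p_0}=0$, and $w_{p_1},\dots,w_{p_k}$ is a basis of $\bar W_p/\bar W_{p_k}$. The differences of these $k+1$ vectors along the edges of any spanning tree also form a basis. It follows that if
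\begin{equation}\label{eq:local}
\bar I^p_{qq'}=\langle w_{q'}-w_q\rangle\quad\text{for all labels,}
\end{equation}
then the $n$ lines of every cell are independent mod $\fp$.

Let $R$ be $n$ times the number of cells. Let $P_0$ be a finite nonempty set of primes containing those that divide $\mu$ and those of norm at most $R$. Order the labels $I^p_{qq'}$ so that $\rk W_p$ is nondecreasing, and give each cell the induced order. We choose the labels one by one so that \eqref{eq:local} holds at all primes in $P_0$, and so that the part of each cell chosen so far is nested.

Let $I\subset W=W_p$ be the next label. In each cell that contains it, write $I=I_t$. The earlier lines $I_1,\dots,I_{t-1}$ lie in $W$, and $t\le\rk W$. Let $P$ consist of $P_0$ and the primes dividing the ideals $\fd_1,\dots,\fd_{t-1}$ of these cells. At the primes in $P_0$ prescribe $\bar I$ by \eqref{eq:local}. At the other primes in $P$ prescribe a line contained in none of the spaces $\bar Y_{t-1}$. This makes $I_1,\dots,I_t$ independent, and it ensures that no prime in $P$ divides $\fd_t$. Now apply Lemma~\ref{lem:avoid}, with the following summands for each cell.
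\begin{itemize}[itemsep=2pt,topsep=3pt]
\item If $t<\rk W$, use $Y_{t-1}$. Then $\fd_t=\O$.
\item If $t=\rk W$, use the saturations of the sums of all but one of $I_1,\dots,I_{t-1}$. This gives condition (ii). In this case $Y_t=W$, and $\sum_{i\le t}[I_i]=[W]$ because the monomials fit their paths. Hence $\fd_1\cdots\fd_t$ is principal, and therefore so is $\fd_t$.\qedhere
\end{itemize}
\end{proof}

\subsection{Step 3: Ray classes and units}

For nonzero $m\in\O$, let $\cl_m(\O)$ be the group of fractional ideals prime to $m$, modulo the ideals $\gamma\O$ with $\gamma\equiv1\bmod m\O_\fp$ for all $\fp\mid m$. Class field theory identifies this finite group with $\Gal(K_m/K)$, where $K_m/K$ is abelian, split at $S$, and unramified at the primes not dividing $m$.

\begin{proposition}\label{prop:arith}
Let $\fc$ be a nonzero ideal and $b$ a nonzero element of $\O$, both prime to $\mu$. Let $d\in\O$ be prime to $\fc$. Then there is a nonzero $d'\equiv d\bmod\fc$, prime to $\mu$, with the following property. Every finite list of elements of $\cl_{bd'}(\O)$ can be represented by integral ideals $\fc'_s$, prime to $\mu bd'$, such that $d'$ is congruent to a unit of $\O$ modulo $\prod_s\fc'_s$.
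\end{proposition}

For number fields, the device of using high powers of degree one primes in place of Artin's primitive root conjecture comes from \cite{MRS}. The control of roots of unity is in the spirit of \cite{BMS}. For function fields we use a point count in the manner of Bilharz \cite{Bilharz}. In both cases fix $u\in\O^\times$ of infinite order.

\begin{proof}[Proof for number fields]
Call a prime of $\O$ \emph{split} if its completion is $\Z_p$ for an odd $p$. Such primes have density one. By Dirichlet's theorem there is $\pi\equiv d\bmod\fc$ which generates a split prime not dividing $\mu b$, and which satisfies $\ord_\nu(\pi-1)=1$ at every place $\nu$ of $K$ dividing $\mu$. Put $N=|(\O/\fc)^\times|$. Call a split prime $\fp\nmid\mu b\pi N$ \emph{good} if the order of $\pi$ mod $\fp$ is prime to $N$.

\begin{claim}
The group $\cl_{b\pi^2}(\O)$ is generated by classes that contain infinitely many good primes.
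\end{claim}

Put $L=K_{b\pi^2}$ and $K'=K(\pi^{1/\mu})$. The extension $K'/K$ is cyclic and totally ramified at $\pi$. Its minimal subextensions are the fields $K(\pi^{1/\ell})$ for primes $\ell\mid\mu$. Each is ramified at the places $\nu\mid\ell$, where $(X+1)^\ell-\pi$ is Eisenstein. Since $L$ is unramified there, $L\cap K'=K$. So $\Gamma=\Gal(\Kab/K')$ surjects onto $\Gal(L/K)$.

For $\ell\mid\mu$ the extension $K(\zeta_{\ell\mu})/K$ has degree $\ell$ and is unramified at $\pi$, so it does not lie in $K'$. Hence $\Gamma$ surjects onto the cyclic group $\prod_{\ell\mid\mu}\Gal(K(\zeta_{\ell\mu})/K)$. Let $\Omega\subset\Gamma$ be the preimage of a generator. It is open and it generates $\Gamma$. It therefore suffices to find, for each $\sigma\in\Omega$, infinitely many good primes with Frobenius $\sigma|_L$.

For each $\ell$, the subgroup of $\Gamma$ fixing all $\ell$-power roots of unity is closed of infinite index. So we may move $\sigma$ within $\Omega$, keeping $\sigma|_L$, so that for some $k$ it fixes no $\zeta_{\ell^k}$ with $\ell\mid N$. Let $f$ be the product of the $\ell^k$ over the primes $\ell\mid N$ with $\ell\nmid\mu$. For these $\ell$, the degree $\ell$ extension $K(\pi^{1/\ell})$ does not contain $\zeta_\ell$. It is thus not Galois, and $\pi$ is not an $\ell$th power in $\Kab$. As $f$ is odd, $X^f-\pi$ is irreducible over $\Kab$. Hence $\sigma$ extends to an automorphism of $\bar K$ that fixes one of its roots.

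By the Chebotarev theorem there are infinitely many split primes $\fp$, of norm $p$, with Frobenius $\sigma|_L$ in $L$ and such that:
\begin{itemize}[nosep]
\item $\pi$ is both a $\mu$th power and an $f$th power mod $\fp$;
\item $\ord_\ell(p-1)=\ord_\ell(\mu)$ for $\ell\mid\mu$, and $\ord_\ell(p-1)<k$ for $\ell\mid f$.
\end{itemize}
All but finitely many of them are good. This proves the claim.

\smallskip
Choose a finite set $P$ of good primes, with distinct residue characteristics, that generates $\cl_{b\pi^2}(\O)$. Then $P$ generates $\cl_{b\pi^m}(\O)$ for all $m\ge2$. Indeed, let $p_0$ be the residue characteristic of $\pi$. The kernel of $\cl_{b\pi^m}(\O)\to\cl_{b\pi^2}(\O)$ is the image of $1+p_0^2\Z_{p_0}$. This is a $p_0$-group consisting of $p_0$th powers, so it lies in every maximal subgroup.

Replace $u$ by a power so that $u\equiv1$ modulo each $\fp\in P$, and put $\fn=\prod_{\fp\in P}\fp^{\ord_\fp(u-1)}$. We have $1+p\Z_p\cong\Z_p$, and the residue characteristics are distinct. So every element of $1+\fn$ is congruent to a power of $u$ modulo any given product of powers of primes in $P$. The order of $\pi$ mod $\fn$ is prime to $N$, so it has a multiple $m\ge2$ with $m\equiv1\bmod N$. Put $d'=\pi^m$. Then $d'\equiv d\bmod\fc$ and $d'\in1+\fn$, and we can take the $\fc'_s$ to be products of powers of primes in $P$.
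\end{proof}

\begin{proof}[Proof for function fields]
Let $\F_Q$ be the constant field of $K$, so $\mu=Q-1$. Fix $\nu\in S$. Since $|S|>1$, strong approximation gives $d'\in\O$ with $d'\equiv d\bmod\fc$ and $\ord_\nu(d')=1$. The field $K'=K(d'^{1/\mu})$ is totally ramified at $\nu$, while $L=K_{bd'}$ is split there. Hence $\Gamma=\Gal(LK'/K')$ maps isomorphically onto $\cl_{bd'}(\O)$, and $K'$ has constant field $\F_Q$. Let $\F_{Q^f}$ be the constant field of $LK'$. The set $\Omega\subset\Gamma$ of elements acting on $\F_{Q^f}$ by $x\mapsto x^Q$ is the preimage of a generator of a cyclic quotient, so it generates $\Gamma$.

Let $\sigma\in\Omega$, and let $r\equiv1\bmod f$ be a large prime number. By the Chebotarev theorem \cite[\S6.4]{FJ}, the number of primes of degree $r$ with Frobenius $\sigma$ is asymptotic to a positive constant times $Q^r/r$. Modulo each of them $d'$ is a $\mu$th power. The $\mu$th powers in $\F_{Q^r}^\times$ form a cyclic group of order $N_r=(Q^r-1)/\mu$. We have $\gcd(N_r,\mu)=\gcd(r,\mu)=1$. So every prime $\ell\mid N_r$ satisfies $\ell\equiv1\bmod r$, and there are $O(r/\log r)$ such $\ell$.

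For each of these $\ell$, the field $K(u^{1/\ell})$ has constant field $\F_Q$ and genus $O(\ell)$. A prime of degree $r$ modulo which $u$ is an $\ell$th power gives $r\ell$ points over $\F_{Q^r}$ on the corresponding curve. By Weil's bound there are at most $Q^r/(r\ell)+O(Q^{r/2})$ such primes. The sum over all $\ell\mid N_r$ is $O(Q^r/(r\log r))$. For large $r$ there is therefore a prime of degree $r$, with Frobenius $\sigma$, modulo which $u^\mu$ has order $N_r$. Modulo this prime $d'$ is a power of $u^\mu$.

Represent the given classes by products $\fc'_s$ of such primes, using each degree $r$ at most once in total. The numbers $N_r$ are pairwise coprime, so $d'$ is congruent to a single power of $u^\mu$ modulo $\prod\fc'_s$.
\end{proof}

\subsection{Step 4: Reducing a nested sequence}\label{sec:step4}

\begin{definition}
A \emph{datum} of rank $n$ is a tuple $\cD=(\fa_1\subset\dots\subset\fa_n;\,d_1,\dots,d_n)$ of nonzero fractional ideals and nonzero elements of $\O$ such that $\fc=\fa_1\fa_n^{-1}$, $D=d_1\cdots d_n$ and $\mu$ are pairwise coprime. Given a basis $v_1,\dots,v_n$ of a $K$-vector space, put
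\[e=\sum_{s=1}^n\frac{v_s}{d_s\cdots d_n},\qquad \Lambda(\cD)=\fa_1v_1+\dots+\fa_nv_n+\fa_1e.\]
Let $\alpha(\cD)$ and $\beta(\cD)$ be the lengths of $[v_1,\dots,v_n]$ and $[v_1,\dots,v_{n-1},e]$ in $\St(\Lambda(\cD))$.
\end{definition}

\begin{lemma}\label{lem:normal}
If $I_1,\dots,I_n$ is nested, then $M=\Lambda(\cD)$ and $I_s=\fa_sv_s$ for some datum $\cD$ and some basis $v_1,\dots,v_n$ of $M\otimes K$.
\end{lemma}

\begin{proof}
Let $d_t$ generate $\fd_t$, and put $X=\bigoplus I_s$. Write $I_s=\fb_sy_s$, with $\fb_s$ prime to $\mu D$. If $\fp\nmid D$, then $M_\fp=X_\fp$. If $\fp\mid d_t$, the other $d_s$ are units at $\fp$, so
\[M_\fp=X_\fp+\O_\fp\cdot d_t^{-1}\sum_{s\le t}c_{\fp,s}\,y_s\]
with $c_{\fp,s}\in\O_\fp$ and $c_{\fp,t}$ a unit. By condition (ii) all the $c_{\fp,s}$ are units, and we rescale so that $c_{\fp,1}=1$.

Put $\gamma_1=1$. By the Chinese remainder theorem, successively choose nonzero $\gamma_s\in\gamma_{s-1}\fb_{s-1}^{-1}\fb_s$, prime to $\mu D$, such that
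\[d_1\cdots d_{s-1}\gamma_s\equiv c_{\fp,s}\bmod d_t\O_\fp\qquad\text{whenever }t\ge s\text{ and }\fp\mid d_t.\]
The ideals $\fa_s=\gamma_s^{-1}\fb_s$ increase, and together with the $d_s$ they form a datum. Put $v_s=\gamma_sy_s$. For $\fp\mid d_t$ we have $De\equiv\sum_{s\le t}c_{\fp,s}y_s\bmod d_tX_\fp$, and for $\fp\nmid D$ we have $\fa_1e\subset X_\fp$. So $M$ and $X+\fa_1e$ agree at every prime.
\end{proof}

\begin{proposition}\label{prop:reduce}
Every datum of rank $n$ satisfies $\alpha(\cD)\le5^{n-1}$.
\end{proposition}

\begin{proof}
Let $B_s$ be the supremum of $\beta$ over the data of rank $s$, and put $\Sigma_n=B_1+\dots+B_n$. We show by induction that $\alpha(\cD)\le\Sigma_n\le5^{n-1}$. In rank $1$ both $\alpha$ and $\beta$ equal $1$. Let $n\ge2$ and write $\Sigma=\Sigma_{n-1}$.

\para{Comparing $\alpha$ and $\beta$}
By \eqref{eq:AR},
\begin{equation}\label{eq:star}
[v_1,\dots,v_n]=\sum_{s=1}^n[v_1,\dots,v_{s-1},e,v_{s+1},\dots,v_n].
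\end{equation}
Fix $s<n$ and put $y=v_s+d_sv_{s+1}+\dots+d_s\cdots d_{n-1}v_n$. Since the $\fa_i$ increase, replacing $v_s$ by $y$ does not change $\bigoplus\fa_iv_i$. The datum
\[\cD_s=(\fa_1,\dots,\fa_s;\,d_1,\dots,d_{s-1},d_s\cdots d_n),\]
with the basis $v_1,\dots,v_{s-1},y$, has the same vector $e$. Hence
\begin{equation}\label{eq:split}
\Lambda(\cD)=\Lambda(\cD_s)\oplus\fa_{s+1}v_{s+1}\oplus\dots\oplus\fa_nv_n.
\end{equation}
Appending $v_{s+1},\dots,v_n$ therefore takes integral apartments to integral apartments, and the $s$th term of \eqref{eq:star} has length at most $\beta(\cD_s)\le B_s$. This gives
\begin{equation}\label{eq:compare}
\alpha(\cD)\le\beta(\cD)+\Sigma\qquad\text{and}\qquad\beta(\cD)\le\alpha(\cD)+\Sigma.
\end{equation}
In particular $\alpha(\cD)\le\Sigma_n$.

\para{Two moves}
We allow the following changes whenever the result is again a datum.

(M1) \emph{Replace $d_n$ by $d_n'\equiv d_n\bmod\fc$.} Replacing $v_n$ by $v_n+(d_n'-d_n)e$ keeps $e$ fixed. It also keeps the lattice fixed, since $\fa_n\fc=\fa_1$. So $\beta$ is unchanged.

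(M2) \emph{Replace each $\fa_s$ by $\gamma_s^{-1}\fa_s$, where $\gamma_1=1$ and $\gamma_s\equiv1\bmod D\O_\fp$ for all $\fp\mid D$.} Replace $v_s$ by $\gamma_sv_s$. Both $\fa_1$ and $\gamma_s\fa_1$ lie in $\fa_s$, so the congruence gives $(\gamma_s-1)\fa_1\subset D\fa_s$. Thus $\fa_1e$ is unchanged modulo $\bigoplus\fa_sv_s$, and the lattice is the same. So $\alpha$ is unchanged.

\para{The reduction}
Apply Proposition~\ref{prop:arith} to $\fc$, $b=d_1\cdots d_{n-1}$ and $d=d_n$, and to the classes of the ideals $\fa_{s-1}\fa_s^{-1}$ for $2\le s\le n$. First use (M1) to replace $d_n$ by $d'$, obtaining $\cD^1$. Next use (M2) to replace $\fa_s$ by $\fa_1(\fc'_2\cdots\fc'_s)^{-1}$, obtaining $\cD^2$. Finally use (M1) to replace $d'$ by a unit, obtaining $\cD^3$.

When $d_n$ is a unit, the lattice is the direct sum of $\fa_nv_n$ and the lattice of the datum $(\fa_1,\dots,\fa_{n-1};d_1,\dots,d_{n-1})$. So $\alpha(\cD^3)\le\Sigma$ by induction. Three applications of \eqref{eq:compare} give
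\[\beta(\cD)=\beta(\cD^1)\le\alpha(\cD^1)+\Sigma=\alpha(\cD^2)+\Sigma\le\beta(\cD^2)+2\Sigma=\beta(\cD^3)+2\Sigma\le4\Sigma.\]
Therefore $\Sigma_n\le5\Sigma_{n-1}$.
\end{proof}

\subsection{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Necessity was noted in the introduction. For sufficiency and the bound, we may assume that $\xi$ has a single type, since $\|\xi\|=\sum\|\xi_\mm\|$. Let $\cC$ be its set of chambers, and choose labels by Proposition~\ref{prop:labels}. By Proposition~\ref{prop:subdivide}, $\xi$ is a signed sum of at most $4^n\|\xi\|$ brackets of nested sequences. By Lemma~\ref{lem:normal} and Proposition~\ref{prop:reduce}, each has length at most $5^{n-1}$.
\end{proof}

\section{Sharpness Theorem}\label{sec:B}

The rank one summands of a rank two projective module form a graph, in which complementary summands are adjacent. We construct an apartment whose chambers all coincide modulo a prime, and whose lines are far apart in many of these graphs.

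\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $\O^\times$ is finitely generated, and $(\O/\fp^2)^\times$ has even order for every prime $\fp$. So there is a nonzero proper ideal $\fm$ for which the quotient of $(\O/\fm)^\times$ by squares and by $\O^\times$ has at least $n$ elements. Let $a_1,\dots,a_n\in\O$ represent distinct elements of this quotient. Choose $b_i\in\fm$ with $b_i\equiv1\bmod a_i$. The vectors $z_i=(a_i,b_i)$ are unimodular. No two differ by a unit, so no two are proportional.

Let $V_k$ be the free module of forms of degree $k$ in $\O[X,Y]$, with $V_{-1}=0$, and identify $\O^n$ with $V_{n-1}$. Put $l_i=a_iY-b_iX$, and let $\xi$ be the class of the apartment on the $n$ forms $\prod_{j\ne i}l_j$. Its summands are
\[W_J=\Big(\prod_{j\notin J}l_j\Big)V_{|J|-1},\qquad J\subset\{1,\dots,n\}.\]
These modules are saturated because each $l_j$ is nonzero modulo every prime. They are free, so all chambers of $\xi$ have type $\{0,\dots,0\}$. We need two facts.

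First, \emph{an integral apartment contains at most one $W_J$ of each rank}. Modulo a prime dividing $\fm$, every $l_j$ is a multiple of $Y$, so $\bar W_J$ depends only on $|J|$. But distinct vertices of an integral apartment have distinct reductions.

Second, \emph{if $k=|J|$ is even and $i,j\notin J$ are distinct, then the images of $W_{J\cup i}$ and $W_{J\cup j}$ are at distance at least $3$ in the graph of $W_{J\cup\{i,j\}}/W_J$}. They are distinct, and they are not adjacent because they agree modulo a prime. Identify the quotient with $V_{k+1}/l_il_jV_{k-1}$. The two summands are the kernels of the surjections to $\O$ given by evaluation at $z_j$ and at $z_i$. A common neighbour would be generated by a form $w$ for which $w(z_i)$ and $w(z_j)$ are units. But $w(z_i)\equiv a_i^{k+1}w(1,0)\bmod\fm$, and likewise for $j$. As $k+1$ is odd, this contradicts the choice of $a_i$ and $a_j$.

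Put $m=\lfloor n/2\rfloor$. There are $n!/2^m$ flags $G=(W_{J_0}\subset\dots\subset W_{J_m})$ with $|J_r|=2r$. For each $G$ and each $r\geq 1$, the apartment of $\xi$ determines two vertices in the graph of $W_{J_r}/W_{J_{r-1}}$. Let $f_{G,r}$ be the minimum of $3$ and the distance to one of them. For a chamber $\CC=(U_0\subset\dots\subset U_n)$ refining one of the flags $G$, put
\[f(\CC)=\epsilon_G\prod_{r=1}^m f_{G,r}(U_{2r-1}/U_{2r-2}),\qquad\epsilon_G=\pm1.\]
Put $f=0$ on all other chambers, and extend linearly.

If an apartment contains $G$, its $2^m$ chambers refining $G$ contribute $\pm\prod_r\big(f_{G,r}(L_r)-f_{G,r}(L_r')\big)$ to the value of $f$ on its class. Here $L_r$ and $L_r'$ are its two vertices in the $r$th graph. For an integral apartment these are adjacent, and by the first fact at most one $G$ contributes. So $|f|\le1$ on integral apartment classes. By the second fact, suitable signs $\epsilon_G$ give $f(\xi)=3^m\,n!/2^m$.
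\end{proof}

\section{$\PB_n(\O)$ is CM of dimension $n-1$}\label{sec:C}

In this section $|S|>1$. Van der Kallen \cite[Theorem~2.6]{vdK} proved that $\PB_n(\O)$ is $(n-3)$-connected. We gain one more degree in homology, and then treat the fundamental group for $n=3$.

\subsection{Homology}

\begin{proposition}\label{prop:homology}
For $n\ge2$ we have $\widetilde{\mathrm H}_{n-2}(\PB_n(\O);\Z)=0$.
\end{proposition}

\begin{proof}
For a chain $y$ of partial bases, let $y|_W$ be the part consisting of bases of $W$. Let $z$ be a reduced $(n-2)$-cycle. For a flag $F=(W_j\subset\dots\subset W_{n-1})$ with $\rk W_i=i$, define
\[z_F=z|_{W_{n-1}}\quad\text{if }j=n-1,\qquad z_F=(\partial z_{F\setminus W_j})|_{W_j}\quad\text{if }j<n-1.\]
This vanishes unless all the $W_i$ are free. Suppose that $z_F=0$ for all flags starting in rank $j-1$, a vacuous condition if $j=0$. We change $z$ by a boundary to achieve the same in rank $j$. For $j=n-1$ this gives $z=0$.

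Fix a free summand $W$ of rank $j$. By hypothesis, if $F$ starts at $W$, then $z_F$ lies in the free abelian group $Z(W)$ of cycles made of bases of $W$, where $Z(0)=\Z$. Regard $F$ as a chamber of $\O^n/W$. The equations $\partial z=0$ and $\partial^2=0$ show that
\[\sum_F z_F\otimes F\in Z(W)\otimes\St(\O^n/W).\]
Only the type $\{0,\dots,0\}$ occurs. Expand in a basis of $Z(W)$, apply Theorem~\ref{thm:A}, and keep the integral apartments of this type. This writes the element as a sum of terms $\zeta\otimes[\sigma]$, with $\zeta\in Z(W)$ and $\sigma$ a basis of $\O^n/W$.

Lift $\sigma$ to $\O^n$. The join of $\zeta$ and $\sigma$ is an $(n-1)$-chain of $\PB_n(\O)$, and its boundary $z'$ is, up to sign, the join of $\zeta$ and $\partial\sigma$. Among flags starting in rank $j$, only those starting at $W$ can have $z'_F\ne0$, and $\sum z'_F\otimes F=\pm\zeta\otimes[\sigma]$. Subtracting these boundaries, with the appropriate signs, completes the step.
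\end{proof}

\subsection{The fundamental group in rank $3$}

Let $\cF$ be the quotient of $\PB_3(\O)$ in which each vector is replaced by the line it generates. It is connected, since $\PB_3(\O)$ is.

\begin{proposition}\label{prop:pi1}
The complex $\cF$ is simply connected.
\end{proposition}

\begin{proof}
In this proof, lines and planes are replaced by their saturations. The bases of a free plane $H$ span a subgraph of $\cF$. It is connected by Proposition~\ref{prop:homology}, and it lies in the link of any complement to $H$. So two free lines $x,y\subset H$ determine a homotopy class of paths $x\to y$.

Consider triples of free lines in which each pair lies in a free plane. Call such a triple \emph{null} if $x\to y\to z\to x$ is null-homotopic. A coplanar triple is null, and so is a triple in which $z$ is a complement to the plane of $x$ and $y$. If three of the four triples in a quadruple are null, so is the fourth.

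We claim that a nested triple of free modules is null. By Lemma~\ref{lem:normal} it comes from a datum whose ideals $\fa_s$ are principal, and the moves of \S\ref{sec:step4} preserve this property. For such a datum, generators of the modules $\fa_sv_s$ and $\fa_1e$ give a presentation
\[\Lambda(\cD)=\O^4/\O(a_1,a_2,a_3,-D),\qquad 1=a_1\mid a_2\mid a_3,\quad (a_s,D)=(d_1\cdots d_{s-1}).\]
Every subset of these four coefficients generates a principal ideal. So the lines and planes spanned by $v_1,v_2,v_3,e$ have free quotients, and are free. By \eqref{eq:split} the triples $(e,v_2,v_3)$ and $(v_1,e,v_3)$ are null. Hence $(v_1,v_2,v_3)$ is null if and only if $(v_1,v_2,e)$ is. Move (M2) does not change the first of these triples, and (M1) does not change the second. After the three moves in the proof of Proposition~\ref{prop:reduce}, the third line is a complement to the plane of the other two. The claim follows.

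Now take an edge loop $L_0,L_1,\dots,L_r=L_0$ in $\cF$, and put $H_i=L_i\oplus L_{i+1}$. Apply Proposition~\ref{prop:labels} to the set of chambers $L_i\subset H_i$ and $L_{i+1}\subset H_i$ of $M=\O^3$. There is one colour, so by Lemma~\ref{lem:trees} the cells involve only the labels $I(U,W)=I^W_{WU}$. With $o=I(0,M)$ and $y=I(H,M)$, the four cells of a chamber $L\subset H$ are
\[(o,I(L,M),y),\quad(I(L,M),L,y),\quad(L,I(L,H),y),\quad(I(L,H),I(0,H),y).\]
All four are null. Let $\rho_L$ be the path $o\to I(L,M)\to L$. Then $\rho_L$ followed by $L\to I(0,H)\to y$ is homotopic to $o\to y$, which does not depend on $L$. So $\rho_{L_i}$ followed by the edge from $L_i$ to $L_{i+1}$ is homotopic to $\rho_{L_{i+1}}$, and the loop is null-homotopic.
\end{proof}

\subsection{Links}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $X\to Y$ is a surjective simplicial map, and that $k+1$ vertices of $X$ span a simplex exactly when their images span a $k$-simplex. If $Y$ is CM, then $X$ is CM of the same dimension; see \cite[Proposition~3.5]{HW} or \cite[\S2.6.2]{CFP}.

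We use induction on $n$, the case $n=1$ being clear. Passing to the quotient by a partial basis with $k$ elements gives such a map from its link to $\PB_{n-k}(\O)$. So all links are CM of the right dimension, and it remains to show that $\PB_n(\O)$ is $(n-2)$-connected.

For $n=2$ this is Proposition~\ref{prop:homology}. For $n\ge4$ it follows from that proposition, van der Kallen's theorem and the Hurewicz theorem. For $n=3$, the links in $\cF$ are images of links in $\PB_3(\O)$, so $\cF$ is CM of dimension $2$ by Proposition~\ref{prop:pi1}. The map $\PB_3(\O)\to\cF$ is of the kind described above, so $\PB_3(\O)$ is CM as well.
\end{proof}

\end{document}
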